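\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Hypertrees and the upper bound theorem]{Hypertrees and equality in the upper bound theorem for convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 52A35; Secondary: 05E45, 52C30, 68Q17.}
\keywords{Nerve; upper bound theorem; hypertree; existential theory of the reals.}

\begin{abstract}
We show that for every $d\geq 2$ it is $\ER$-complete to recognize the cases of equality in the upper bound theorem of Kalai and Eckhoff for convex sets in $\RR^d$. This holds already for planar families in which no four sets meet, the case singled out by B\'ar\'any and Kalai when they asked for a study of these extremal families.

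In that case we also prove, unconditionally, that there is no characterization by finitely many forbidden induced subcomplexes.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{nerve} of a finite family of sets is the simplicial complex of its subfamilies with a common point. A complex is \emph{$d$-representable} if it is the nerve of a family of convex sets in $\RR^d$; see \cite{Tancer} for a survey. Write $f_k(K)$ for the number of $k$-dimensional faces of $K$. The \emph{upper bound theorem} of Kalai \cite{Kalai84} and Eckhoff \cite{Eckhoff} states that a $d$-representable complex $K$ with $n\geq d+r$ vertices and $f_{d+r}(K)=0$ satisfies
\begin{equation}\label{eq:ubt}
f_k(K)\leq\sum_{i=0}^{d}\binom{n-r}{i}\binom{r}{k+1-i}\qquad (d\leq k\leq d+r-1).
\end{equation}
Equality holds for $r$ copies of $\RR^d$ together with $n-r$ hyperplanes in general position.

\begin{definition}
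A simplicial complex is \emph{$(d,r)$-extremal} if it is $d$-representable, has dimension $d+r-1$, and attains equality in \eqref{eq:ubt} for all $k$.
\end{definition}

B\'ar\'any and Kalai \cite[Problem 2.2]{BK} ask for a study of these complexes, and propose to begin by understanding the $2$-representable complexes with $f_3=0$ and $f_2=\binom{n-1}{2}$. These are the $(2,1)$-extremal complexes. Each of them is a \emph{hypertree} in the sense of Kalai \cite{Kalai83}: a $\mathbb{Q}$-acyclic $2$-dimensional complex with a complete $1$-skeleton. So the planar problem is to describe the hypertrees that are nerves of convex sets.

For $d=1$ the extremal complexes are clique complexes of interval graphs, and they can be recognized in polynomial time \cite{BL}. Our main result says that from dimension two on, recognizing them is as hard as solving arbitrary systems of polynomial inequalities over the reals.

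\begin{theorem}\label{thm:main}
Fix $d=2$ and $r\geq 1$, or $d\geq 3$ and $r\geq d+2$. Then it is $\ER$-complete to decide whether a given simplicial complex is $(d,r)$-extremal.

For $(d,r)=(2,1)$ this remains true if the input is a hypertree whose vertices can be ordered so that the link of each vertex among the earlier ones is a tree.
\end{theorem}

In particular, the cases of equality have no description that can be checked in polynomial time unless $\mathrm{P}=\ER$, and none by certificates of polynomial size unless $\mathrm{NP}=\ER$. The hypertrees in the second statement are collapsible, so the difficulty does not come from their topology. The next result needs no assumption from complexity theory.

\begin{theorem}\label{thm:obstructions}
For every $k$ there is a hypertree that is not $2$-representable, although each of its induced subcomplexes with at most $k$ vertices is an induced subcomplex of a $(2,1)$-extremal complex.
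\end{theorem}

The problem of B\'ar\'any and Kalai is open-ended, and these theorems answer it in the negative sense that no classification of the usual kinds exists. They leave out the parameters $d\geq 3$, $r\leq d+1$.

Without the extremality condition, hardness is known. Schaefer \cite{Schaefer} proved that recognizing intersection graphs of planar convex sets is $\ER$-complete, following the work of Kratochv\'il and Matou\v{s}ek on segments \cite{KM}. These results use disjoint pairs of sets, whereas any two sets in an extremal planar family meet. The upper bound theorem for convex sets is a relative of the one for polytopes \cite{AK}, and Theorem \ref{thm:main} can be compared with the universality theorem of Adiprasito and Padrol for neighborly polytopes \cite{AP}.

The idea of the proof is as follows. Cut a line arrangement into vertical slabs and record in which slab each pair of lines crosses. The slabs can be widened, far away from the crossings, so that the slabs and the lines form an extremal family. Conversely, from any convex sets with this nerve we can recover straight lines that cross in the recorded order along each line.

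Section \ref{sec:plane} contains these two constructions. In Section \ref{sec:hard} we show that the recorded data can encode systems of polynomial inequalities. Both theorems are deduced in Section \ref{sec:applications}, and the last section lists some open problems.

\section{Preliminaries}

\subsection{Nerves}
In a representation of a complex by convex sets we may replace each set by the convex hull of finitely many of its points, one for each facet containing it. We may then pass to small open neighborhoods. Thus the sets can be taken to be polytopes, or to be open.

Put $f_K(t):=\sum_{\sigma\in K}t^{|\sigma|}$ and, with $d$ fixed,
\[
p_{n,r}(t):=(1+t)^r\sum_{i=0}^d\binom{n-r}{i}t^i .
\]
A $d$-representable complex with $f_K=p_{n,r}$ is $(d,r)$-extremal. Note that $(1+t)p_{n,r}=p_{n+1,r+1}$.

\begin{lemma}\label{lem:count}
Let $K$ be the nerve of $n\geq d+1$ convex sets in $\RR^d$.
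\begin{enumerate}
\item If $\dim K=d$ and $f_d(K)=\binom{n-1}{d}$, then $K$ is pure and $f_K=p_{n,1}$.
\item Adding the set $\RR^d$ multiplies $f_K$ by $1+t$.
\item Replacing a member that is a hyperplane $H$ by its two closed half-spaces $H^+,H^-$ multiplies $f_K$ by $1+t$ and preserves purity.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the nerve theorem $H_d(K;\mathbb{Q})=0$. Hence the boundaries of the $d$-faces span a space of dimension $\binom{n-1}{d}$, which must be the space of all $(d-1)$-cycles of the full simplex. So every $d$-set lies in a $d$-face. Part (2) is clear.

(3) Let $\sigma$ be a face not containing $H$. If its intersection meets $H$, then it meets both half-spaces and their intersection. Otherwise it meets exactly one half-space. In both cases the contribution of $\sigma$ and its extensions is multiplied by $1+t$. For purity, extend $\sigma\cup\{H\}$, respectively $\sigma$, to a facet of $K$.
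\end{proof}

\subsection{The existential theory of the reals}
The class $\ER$ consists of the problems that reduce in polynomial time to the solvability of systems of polynomial equations and inequalities over $\RR$. By the theorem of Mn\"ev \cite{Mnev, Shor}, it is $\ER$-complete to decide whether there are points $(x_i,y_i)$ in the plane with prescribed nonzero orientations of all triples.

By a \emph{system} we mean a finite set $\cS$ of inequalities $g<h$, where $g$ and $h$ are nonempty sums of monomials $x_iy_j$. A \emph{solution} is required to have all variables greater than $1$. An orientation constraint is such an inequality and is invariant under translations. Hence the solvability of systems is $\ER$-hard.

\begin{lemma}\label{lem:member}
For fixed $d$ and $r$, deciding $(d,r)$-extremality is in $\ER$.
\end{lemma}
\begin{proof}
The dimension and the face numbers can be checked directly, and there are only polynomially many minimal nonfaces. Guess a point for each facet, and let $C_v$ be the convex hull of the points of the facets containing $v$. For each minimal nonface $\sigma$, guess affine functions $(\varphi_v)_{v\in\sigma}$ with sum zero such that $\varphi_v$ is positive on $C_v$. By linear programming duality they exist if and only if $\bigcap_{v\in\sigma}C_v=\emptyset$.
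\end{proof}

\subsection{Crossing patterns}
We identify a non-vertical line with the affine function whose graph it is. For lines $\ell_a,\ell_b$ of different slopes, $x_{ab}$ denotes the abscissa of their crossing.

\begin{definition}
A \emph{pattern} is a map $\tau:\binom{[n]}{2}\to[m]$, not necessarily surjective, where $n,m\geq 2$. The elements of $[n]$ are its \emph{wires}. The pattern is \emph{realizable} if there are lines $\ell_1,\dots,\ell_n$ with increasing slopes such that
\[
\tau(ab)<\tau(cd)\implies x_{ab}<x_{cd}.
\]
It is \emph{weakly realizable} if there are lines with increasing slopes that satisfy this implication whenever the pairs $ab$ and $cd$ share a wire.
\end{definition}

Our construction of convex sets needs a realization, but from convex sets we only recover a weak one. The following statement, proved in Section \ref{sec:hard}, bridges this gap.

\begin{theorem}\label{thm:gap}
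From a system $\cS$ one can compute in polynomial time a pattern $\tau_\cS$ with the following properties.
\begin{enumerate}
\item If $\cS$ has a solution, then $\tau_\cS$ is realizable.
\item If $\tau_\cS$ is weakly realizable, then $\cS$ has a solution.
\end{enumerate}
\end{theorem}

\section{Extremal families in the plane}\label{sec:plane}

\subsection{Lifting a family}
For a complex $K$ on a linearly ordered vertex set, let $K^+$ be the complex generated by the sets $\sigma\cup\{v\}$, where $\sigma\in K$ and $v$ is larger than all elements of $\sigma$. Note that $K\subseteq K^+$.

\begin{lemma}\label{lem:lift}
Let $C_1,\dots,C_N$ be polytopes with nerve $K$, contained in a polytope $Q\subset\RR^i$, and let $R,\eta>0$. Then there are polytopes $C_1',\dots,C_N'\subset Q\times[-R,\infty)$ with the following properties.
\begin{enumerate}
\item At each height $z\in[-R,R]$, the slice of $C_v'$ contains $C_v$ and lies in the $\eta$-neighborhood of $C_v$.
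\item Their nerve is $K^+$, and the faces in $K^+\setminus K$ have common points only at heights greater than $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the $\eta$-neighborhoods of the $C_v$ have nerve $K$. Put
\[
C_v':=\conv\bigl(C_v\times\{-R\}\;\cup\;Q\times\{h_v\}\bigr),
\]
where $h_1>\dots>h_N>h_{N+1}:=R$. The slice at height $z\leq h_v$ is $(1-s)C_v+sQ$ with $s=(z+R)/(h_v+R)$, so it contains $C_v$. Choose $h_N,\dots,h_1$ successively so large that this slice lies in the $\eta$-neighborhood of $C_v$ for all $z\leq h_{v+1}$. This gives (1).

At heights in $(h_{v+1},h_v]$ only $C_1',\dots,C_v'$ are present, and the slices of the first $v-1$ have the same nerve as $C_1,\dots,C_{v-1}$. At height $h_v$ the slice of $C_v'$ is all of $Q$. This gives (2).
\end{proof}

\subsection{The hypertree of a pattern}
\begin{definition}
For a pattern $\tau:\binom{[n]}2\to[m]$, let $\Delta(\tau)$ be the complex on the ordered vertices $w_1<\dots<w_m<1<\dots<n$ generated by the triangles
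\begin{align*}
&\{w_j,w_{j+1},w_k\} &&\text{for } j+1<k,\\
&\{w_j,w_{j+1},a\} &&\text{for } j<m \text{ and } a\in[n],\\
&\{w_{\tau(ab)},a,b\} &&\text{for distinct } a,b\in[n].
\end{align*}
Let $\Gamma(\tau)$ be the subcomplex generated by the triangles that contain a wire.
\end{definition}

The link of each vertex among the earlier vertices is a spanning tree on them. Hence the first $s$ vertices span $\binom{s-1}{2}$ triangles, and $\Delta(\tau)$ is a collapsible hypertree.

\begin{proposition}\label{prop:realize}
If $\tau$ is realizable, then $\Delta(\tau)$ is $(2,1)$-extremal.
\end{proposition}
\begin{proof}
Take a realization with no three lines concurrent. Choose $t_0<\dots<t_m$ such that $x_{ab}\in(t_{j-1},t_j)$ for $j=\tau(ab)$. The nerve of the intervals $[t_{j-1},t_j]$ is a path. Apply Lemma \ref{lem:lift} to them, with $Q=[t_0,t_m]$ and with $\eta$ smaller than every distance $|x_{ab}-t_j|$. We obtain trapezoids $W_1,\dots,W_m$ whose nerve is generated by the triangles of the first kind.

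Now compress the lines vertically, so that their parts $L_a$ over $Q$ lie at heights in $[-R,R]$. At these heights only consecutive trapezoids meet. Each segment $L_a$ meets every $W_j\cap W_{j+1}$, and the point $L_a\cap L_b$ lies in $W_{\tau(ab)}$ and in no other set. Thus the nerve of the trapezoids and the segments is $\Delta(\tau)$.
\end{proof}

\subsection{Recovering the lines}
We surround a pattern $\tau$ by a frame. Add wires $z:=n+1$, $X$, $Y$ and $V$, ordered as $Y<V<1<\dots<n<z<X$. Divide the pairs of wires into the following classes, in this order:
\begin{gather*}
\{Va: a\in[z]\},\quad VX,\quad Xz,\,Xn,\dots,X1,\quad XY,\quad zn,\dots,z1,\\
\tau^{-1}(1),\dots,\tau^{-1}(m),\quad Yz,\,Yn,\dots,Y1,\quad YV.
\end{gather*}
Let $\tau^*$ be the pattern with value $2j$ on the $j$-th class.

\begin{lemma}\label{lem:frame}
If $\tau$ is realizable, then so is $\tau^*$.
\end{lemma}
\begin{proof}
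Add a linear function to all lines to make their slopes positive. Let $\ell_z$ be a steep line to the left of all crossings. Choose $x_L<x_0$ to the left, and $x_R$ to the right, of all crossings of $\ell_1,\dots,\ell_z$. Let $\ell_V$ be a horizontal line so low that it meets these lines to the left of $x_L$. Finally, let $\ell_X$ and $\ell_Y$ join $(x_L,0)$ and $(x_R,0)$ to a sufficiently high point with abscissa $x_0$.
\end{proof}

For polygonal paths $\alpha,\beta$ in general position, let $\alpha\cdot\beta$ be their number of crossings modulo $2$. We use two standard facts.
\begin{itemize}
\item[(P1)] If $\alpha$ and $\alpha'$ have the same ends and lie in a convex set that contains neither end of $\beta$, then $\alpha\cdot\beta=\alpha'\cdot\beta$.
\item[(P2)] In a generic drawing of $K_{3,3}$, the total number of crossings between non-adjacent edges is odd \cite{Hanani}.
\end{itemize}
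The first holds because the closed curve $\alpha\cup\alpha'$ has winding number zero around both ends of $\beta$.

\begin{proposition}\label{prop:recover}
If $\Delta(\tau^*)$ or $\Gamma(\tau^*)$ is $2$-representable, then $\tau$ is weakly realizable.
\end{proposition}
\begin{proof}
Let open convex sets $W_j$ and $L_c$ represent the vertices $w_j$ and the wires $c$. We only use faces and nonfaces containing a wire, and these are the same in both complexes. To shorten the notation, a pair $cc'$ used as an index stands for $\tau^*(cc')$.

Put $L_c[i,j]:=L_c\cap(W_i\cup\dots\cup W_j)$. This set is open and connected. No three of the sets $L_c$ meet, and moreover:
\begin{itemize}
\item[(D1)] $L_c[i,j]\cap L_{c'}=\emptyset$ if $c'\neq c$ and $cc'\notin[i,j]$;
\item[(D2)] $L_c[i,j]\cap L_c[i',j']=\emptyset$ if $i'\geq j+2$.
\end{itemize}
For each $a\in[z]$ choose generic points $p_a\in L_a\cap L_X\cap W_{Xa}$ and $q_a\in L_a\cap L_Y\cap W_{Ya}$. Let $s_a\subset L_a$ be the segment from $p_a$ to $q_a$. Its ends lie in no $L_b$ with $b\in[z]\setminus\{a\}$.

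\smallskip
\noindent(1) \emph{Any two of these segments cross.}
Let $a<b$ in $[z]$. Then
\[
Va=Vb<VX<Xb<Xa<XY<ab<Yb<Ya<YV,
\]
and unequal values differ by at least $2$. Choose generic points $u,v\in L_a\cap L_b\cap W_{ab}$. We draw $K_{3,3}$, with classes $\{u,p_b,q_b\}$ and $\{v,p_a,q_a\}$, by generic polygonal paths in the following connected sets:
\begin{gather*}
up_a\subset L_a[Xa,ab],\qquad uq_a\subset L_a[ab,Ya],\qquad uv\subset L_a\cap L_b,\\
vp_b\subset L_b[Xb,ab],\qquad vq_b\subset L_b[ab,Yb],\\
p_bp_a\subset L_X[Xb,Xa],\qquad q_bq_a\subset L_Y[Yb,Ya],\\
p_aq_b\subset L_X[Xa,XY]\cup L_Y[XY,Yb],\\
q_ap_b\subset L_Y[Ya,YV]\cup L_V[VX,YV]\cup L_X[VX,Xb].
\end{gather*}
Call the last four edges the rim. The edge $uv$ misses the rim. By (D1) and (D2), opposite edges of the rim are disjoint. By (D1), each of $up_a,uq_a,vp_b,vq_b$ misses the two rim edges not adjacent to it. So the only non-adjacent edges that can cross are an edge of the path $\gamma_a=p_auq_a$ and an edge of the path $\gamma_b=p_bvq_b$. By (P2) and (P1),
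\[
1=\gamma_a\cdot\gamma_b=s_a\cdot\gamma_b=s_a\cdot s_b .
\]
Let $y_{ab}\in L_a\cap L_b$ be the crossing point of $s_a$ and $s_b$.

\smallskip
\noindent(2) \emph{If $a,b,c\in[z]$ and $ab<ac$, then $y_{ab}$ precedes $y_{ac}$ on $s_a$.}
Let $\alpha$ be the part of $s_a$ from $p_a$ to $y_{ab}$. Let $\alpha'$ run from $p_a$ inside $L_a[Xa,ab]$ to a point of $L_a\cap L_b$, and from there straight to $y_{ab}$. Then $\alpha'$ misses $L_c$, so (P1) gives $\alpha\cdot s_c=\alpha'\cdot s_c=0$. Hence $y_{ac}\notin\alpha$.

\smallskip
\noindent(3) \emph{Conclusion.}
By (2), the segment $s_z$ meets $s_n,\dots,s_1$ in this order, and on each $s_a$ with $a\leq n$ the point $y_{za}$ is the first crossing. Hence all $y_{ab}$ with $a,b\leq n$ lie on the same side of the line through $s_z$. Choose affine coordinates in which $s_z$ runs upwards on the $y$-axis and these points have positive abscissa. Then the lines through $s_1,\dots,s_n$ have increasing slopes, and each $s_a$ runs from left to right. By (2) they form a weak realization of $\tau$.
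\end{proof}

\section{Hard crossing patterns}\label{sec:hard}

In this section we prove Theorem \ref{thm:gap}. The method is that of Mn\"ev and Shor \cite{Mnev,Shor}: order all intermediate values of a computation, perform the arithmetic by von Staudt's constructions, and replace each line by four nearby lines. Hoffmann and Merckx \cite{HM} used it to show that realizing allowable sequences is $\ER$-complete. We need the gap between the two notions of realizability, so we give a full proof.

\subsection{An ordered list of values}
Let $\cS$ be a system in $x_1,\dots,x_n,y_1,\dots,y_n$, and let $T$ be a new variable. We build a list of expressions. It starts with the \emph{free} entries
\[
\infty,\quad 0,\quad 1,\quad T,\quad x_iT^i,\quad y_jT^{(n+1)j}.
\]
Every further entry is a product or a difference of two earlier ones. First come $-1=0-1$, all remaining $\pm T^k$ up to the largest exponent used below, and the products $x_iy_jT^{i+(n+1)j}$. Then we form the two sides of each inequality, using the following operations. Here $k$ is a new exponent, larger than all those used for the variables, the products and the previous operations.
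\begin{itemize}
\item To add $uT^i$ and $vT^j$, multiply them by $T^{k-i}$ and $-T^{k-j}$ and subtract. This appends $uT^k$, $-vT^k$ and $(u+v)T^k$.
\item For the inequality $g<h$, multiply the entries for $g$ and $h$ by powers of $T$ so as to append $gT^k$ and $hT^k$.
\end{itemize}
The list has polynomial length. No factor of a product is $0$ or $1$.

Order the entries by sign and exponent as for $T\to\infty$, with $\infty$ last. Among entries with the same exponent use
\[
-vT^k\prec -T^k,\qquad T^k\prec uT^k\prec(u+v)T^k,\qquad T^k\prec gT^k\prec hT^k,
\]
where $T^k\prec uT^k$ also covers the variables and their products. This defines a linear order $\prec$. The following is immediate.

\begin{lemma}\label{lem:list}
The system $\cS$ has a solution if and only if the free entries other than $\infty,0,1$ can be given real values for which the values of all entries are strictly ordered by $\prec$.
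\end{lemma}

To each entry $c$ that is not free we assign three mutually disjoint pairs of entries:
\begin{align*}
&\{1,c\},\ \{a,b\},\ \{0,\infty\} &&\text{if } c=ab,\\
&\{b,c\},\ \{0,a\},\ \{\infty,\infty\} &&\text{if } c=a-b.
\end{align*}
The last two pairs determine a projective involution, namely $v\mapsto ab/v$, respectively $v\mapsto a-v$. The equation defining $c$ says that this involution also exchanges the first pair. We denote the three pairs by $\{t_{12},t_{34}\}$, $\{t_{13},t_{24}\}$, $\{t_{14},t_{23}\}$, with $t_{34}=c$.

We use Desargues' involution theorem \cite{Coxeter}: if $P_1,\dots,P_4$ are points off a line $A$, no three collinear, then the three pairs of opposite lines $P_iP_j$ meet $A$ in three pairs of one involution.

Suppose that the five entries $t_{ij}\neq c$ are placed on $A$. Take a triangle $P_1P_2P_3$ with vertices off $A$ and with $P_iP_j$ passing through $t_{ij}$, and let $P_4:=P_1t_{14}\cap P_2t_{24}$. Since the three pairs are disjoint, the theorem applies to these four points. So $P_3P_4$ meets $A$ in the point with the correct value of $c$. By sending $A$ to infinity, one sees that the quadrangle can be translated, shrunk and reflected in a point at will.

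\subsection{The arrangement}
Assume for now that $\cS$ has a solution. Place the entries on the $x$-axis $A$, in the order $\prec$, by a projective map. For each entry in turn, choose a point above $A$ and to the right of all entries and of all earlier choices. For a free entry, join this point to the entry. For any other entry, put a tiny quadrangle as above at this point, with $P_1$ to the left of $P_2$, and take its six lines $\ell_{ij}=P_iP_j$ in the order
\[
\ell_{12},\ \ell_{13},\ \ell_{23},\ \ell_{14},\ \ell_{24},\ \ell_{34}.
\]
We call this line, or these six lines, the \emph{gadget} of the entry. Stretch each gadget vertically by a factor much larger than those of the earlier gadgets. We get an ordered list of lines, starting with $A$.

The \emph{marked points} are the entries and the points $P_i$. Each has two \emph{defining lines}. For an entry these are $A$ and the last line of its gadget, and in a quadrangle
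\[
P_1=\ell_{12}\cap\ell_{13},\quad P_2=\ell_{12}\cap\ell_{23},\quad P_3=\ell_{13}\cap\ell_{23},\quad P_4=\ell_{14}\cap\ell_{24}.
\]
Each line has at most two \emph{anchors}. These are marked points on it whose defining lines come earlier:
\[
\begin{array}{c|cccccc}
\text{line}&\ell_{12}&\ell_{13}&\ell_{23}&\ell_{14}&\ell_{24}&\ell_{34}\\\hline
\text{anchors}&t_{12}&t_{13}&t_{23}&t_{14},P_1&t_{24},P_2&P_3,P_4
\end{array}
\]
The axis and the lines of the free entries have no anchors.

\begin{lemma}\label{lem:data}
The slopes of the lines are distinct, and so are the abscissae of the marked points. The following data do not depend on the solution and can be computed from $\prec$ in polynomial time: the order of the slopes, the order of the marked abscissae, and the position of the abscissa of every crossing relative to the marked abscissae.
\end{lemma}
\begin{proof}
The axis has the smallest slope, and lines of later gadgets are steeper. Let $\ell$ and $\ell'$ pass through the entries $t$ and $t'$, with $\ell'$ in a later gadget than $\ell$. If $t=t'$, they cross there. Otherwise they cross very close to $t'$, to its right if and only if $t\prec t'$. Crossings with $A$ are entries.

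Now consider one quadrangle. As it is tiny, two of its lines through different entries have slopes ordered like these entries. In a triangle without vertical sides, the vertex with the middle abscissa is opposite to the side with the middle slope. So the slope order and the order of two vertices determine the order of all three. Starting from $P_1$ and $P_2$, this rule determines the order of $P_1,\dots,P_4$.

Opposite lines $\ell_{ij},\ell_{kl}$ through different entries cross at a point $D$ near the quadrangle. The same rule, applied to the triangles $DP_iP_k$, compares $D$ with all four vertices. Opposite lines through the same entry cross there. In that case $\ell_{kl}$ is the steeper one if and only if $P_k$ lies above $\ell_{ij}$. This is determined by the order of $P_i,P_k$ and by the slopes of $\ell_{ij},\ell_{ik}$.
\end{proof}

The rules in this proof make sense even if $\cS$ has no solution. Indeed, no gadget involves both entries $gT^k,hT^k$ of an inequality, so the order of the entries in a single gadget is always attained by real values. We use the rules to define the data for every $\cS$.

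\subsection{The perturbation}
The marked abscissae cut the real line into open intervals, called \emph{gaps}. Fix $z_0$ in the leftmost gap. For each line $\ell$ choose two marked abscissae $p<q$ that include those of its anchors, using the entries $0$ and $1$ if it has fewer than two anchors. Fix $z_\ell$ in the gap immediately to the right of $p$. The four functions
\[
\pm(x-z_0),\qquad \pm(x-z_\ell)
\]
vanish at no marked abscissa, and they have all four sign patterns at $(p,q)$.

Replace each line by four \emph{copies}, one for each of these functions. Number the copies $c=1,\dots,M$ compatibly with the order of the lines. If $c$ is a copy of $\ell$ with function $e_c$, put
\[
\ell_c:=\ell+\delta^{M+1-c}e_c\qquad(\delta>0\text{ small}).
\]
The copies of each line are consecutive in the slope order. Let $c'<c$ be copies of $\ell'$ and $\ell$. There are three cases.
\begin{enumerate}
\item If $\ell'=\ell$, the copies cross in the gap containing the zero of $e_c$. Their slope order is given by the slope of $e_c$.
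\item If $\ell'$ and $\ell$ cross in a gap, then so do the copies.
\item If $\ell'$ and $\ell$, of slopes $\alpha'$ and $\alpha$, cross at a marked abscissa $\xi$, then the copies cross at
\begin{equation}\label{eq:shift}
\xi-(1+o(1))\,\delta^{M+1-c}\,\frac{e_c(\xi)}{\alpha-\alpha'}\qquad(\delta\to 0).
\end{equation}
\end{enumerate}

We introduce one class of pairs for each gap, and the classes
\[
(\xi,M,-),\dots,(\xi,1,-),\ (\xi,1,+),\dots,(\xi,M,+)
\]
for each marked abscissa $\xi$. They are ordered from left to right, and some may be empty. In the first two cases the pair $c'c$ belongs to the class of its gap. In the third it belongs to $(\xi,c,\pm)$, according to the side of $\xi$ on which \eqref{eq:shift} lies.

Let $\tau_\cS$ be the pattern whose wires are the copies, relabelled in slope order, and which assigns to each pair the number of its class. By Lemma \ref{lem:data} it can be computed in polynomial time.

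\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $\cS$ has a solution, the lines $\ell_c$ realize $\tau_\cS$ for small $\delta$. This proves (1).

For (2), fix a weak realization, and identify each copy with its line. For three lines $y=\alpha_ix+\beta_i$, $i\in\{a,b,c\}$, with distinct slopes we have
\[
(\alpha_b-\alpha_a)(\alpha_c-\alpha_a)(x_{ab}-x_{ac})=
\det\begin{pmatrix}1&\alpha_a&\beta_a\\1&\alpha_b&\beta_b\\1&\alpha_c&\beta_c\end{pmatrix},
\]
and the right side is affine in each line. This gives the following rule.
\begin{itemize}
\item[($*$)] Let $a,b,c$ range over given sets of copies of three different lines. If $x_{ab}<x_{ac}$ for all choices, then the same holds for all convex combinations of the lines in the three sets.
\end{itemize}

We successively choose, for each line $\ell$, a convex combination $\lambda_\ell$ of its four copies. Each marked point is then represented by the crossing of the lines $\lambda$ of its two defining lines. We claim that $\lambda_\ell$ can be chosen to pass through the points representing its anchors.

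Let an anchor of $\ell$ have abscissa $\xi$ and defining lines $\ell',\ell''$. Let $a,b,c$ be copies of $\ell',\ell'',\ell$. Since $c$ comes after $a$ and $b$, the class of $ab$ lies between $(\xi,c,-)$ and $(\xi,c,+)$. The pair $ac$ lies in one of these two classes. By \eqref{eq:shift} and weak realizability, $x_{ab}-x_{ac}$ therefore has the sign of $e_c(\xi)(\alpha_c-\alpha_a)$. By ($*$), the copy $c$ passes above the point $\lambda_{\ell'}\cap\lambda_{\ell''}$ if $e_c(\xi)>0$, and below it if $e_c(\xi)<0$. So the four copies show all sign patterns at the anchors. Four vectors in the four open quadrants of the plane have the origin in their convex hull, and the claim follows.

Rule ($*$) also shows that two marked points with a common defining line are represented in the correct order. Hence the entries lie on $\lambda_A$ in the order $\prec$, and $P_1\neq P_2$ in each quadrangle. The lines $\lambda$ have distinct slopes, so $P_1P_2P_3$ is a nondegenerate triangle with vertices off $\lambda_A$. Give $\lambda_A$ the projective coordinate determined by the entries $0,1,\infty$. By Desargues' involution theorem, every entry that is not free has the value given by its defining equation. Now Lemma \ref{lem:list} shows that $\cS$ has a solution.
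\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The plane}
\begin{proof}[Proof of Theorem \ref{thm:main} for $d=2$]
Membership in $\ER$ is Lemma \ref{lem:member}. Given a system $\cS$, compute $\Delta:=\Delta(\tau_\cS^*)$. If $\cS$ has a solution, then $\Delta$ is $(2,1)$-extremal by Theorem \ref{thm:gap}, Lemma \ref{lem:frame} and Proposition \ref{prop:realize}. If $\Delta$ is $2$-representable, then $\cS$ has a solution by Proposition \ref{prop:recover} and Theorem \ref{thm:gap}. For $r>1$, add $r-1$ cone vertices and use Lemma \ref{lem:count}.
\end{proof}

\subsection{Higher dimensions}
We lift the planar family to $\RR^d$ and add hyperplanes that allow us to get back to the plane. Lowering the dimension by separating two disjoint sets is a standard step; see \cite{Tancer}.

\begin{proof}[Proof of Theorem \ref{thm:main} for $d\geq 3$]
By adding cone vertices, it suffices to treat $r=d+2$. Put $\tau:=\tau_\cS^*$, let $m$ be the number of vertices $w_j$ of $\Delta(\tau)$, and let $N$ be its total number of vertices.

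\smallskip
\noindent(1) \emph{Auxiliary hyperplanes.}
Fix, independently of $\cS$, a set
\[
\cH=\{H_0,\dots,H_d\}\cup\{U_i^+,U_i^-:3\leq i\leq d\}
\]
of hyperplanes that are in general position together with the coordinate hyperplanes. We require that closed half-spaces $H_j^+$ bounded by the $H_j$ cut out a simplex $P\supset[-2,2]^d$, and that $U_i^\pm$ is very close to the hyperplane $x_i=\pm1$. In particular, $U_i^+\cap U_i^-\cap P=\emptyset$.

A \emph{flat} is an intersection of at most $d$ members of $\cH$, including $\RR^d$ itself. By general position, a flat of dimension $i\geq1$ projects bijectively onto the first $i$ coordinates. In these coordinates, each hyperplane of $\cH$ not containing the flat has an equation with a nonzero coefficient of $x_i$.

\smallskip
\noindent(2) \emph{An extremal family with $r=1$.}
Assume that $\tau$ is realizable. Put $K_2:=\Delta(\tau)$ and $K_{i+1}:=K_i^+$. By induction, the first $s$ vertices of $K_i$ span $\binom{s-1}{i}$ faces of dimension $i$ and none of higher dimension.

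Carry out the construction of Proposition \ref{prop:realize} with $-t_0=t_m$ large and with the other $t_j$ and all crossings very close to $0$. Make the segments very close to the $x_1$-axis. Then apply Lemma \ref{lem:lift} another $d-2$ times.

In each of the $d-1$ liftings, from $\RR^{i-1}$ to $\RR^i$, choose the parameter $R=R_i$ so large that the following hold. The simplex $P$ satisfies $|x_i|\leq R_i$. So does the part over $Q$ of each flat of dimension less than $i$. On an $i$-dimensional flat, the part over $Q$ with $x_i>R_i$ meets no further hyperplane of $\cH$. Then choose $\eta$ so small that the intersection patterns already obtained, on $P$ and on the flats of smaller dimension, do not change. This is possible by compactness.

We get $N$ polytopes in $\RR^d$. Their nerve on a flat $\Lambda$ is as follows.
\begin{itemize}
\item If $\dim\Lambda=0$, it is the vertex $w_1$ or $w_m$, according to the sign of $x_1$.
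\item If $\dim\Lambda=1$, it is a tree. The edges $w_jw_{j+1}$ occur near $\Lambda\cap\{x_1=0\}$. Near $\Lambda\cap\{x_2=0\}$, every wire is joined to $w_1$ or to $w_m$, according to the sign of $x_1$ at that point.
\item If $\dim\Lambda=2$, it is $K_2$. The triangles containing a wire occur near $\Lambda\cap\{x_1=x_2=0\}$, and the others at large $x_2$.
\item If $\dim\Lambda=i\geq3$, it is $K_i$, and the $i$-faces occur at large $x_i$.
\end{itemize}
So on an $i$-dimensional flat the nerve has dimension $i$ and has $\binom{N-1}{i}$ faces of that dimension. The nerve of the polytopes together with $\cH$ therefore has dimension $d$, and its number of $d$-faces is
\[
\sum_{i=0}^d\binom{|\cH|}{d-i}\binom{N-1}{i}=\binom{N+|\cH|-1}{d}.
\]

\smallskip
\noindent(3) \emph{Splitting.}
Replace each of $H_0,\dots,H_d$ by its two closed half-spaces. By Lemma \ref{lem:count}, the resulting nerve $K$ is pure and $(d,d+2)$-extremal. Its facets arise from the $d$-faces in (2): a member $H_j$ of the face is replaced by both half-spaces, and for every other $H_j$ we add the half-space that contains the common points of the face. The list in (2) determines these half-spaces from $\cH$ alone. So $K$ is obtained from $\tau$ by a fixed polynomial-time rule, which we apply whether or not $\tau$ is realizable.

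Let $\pi:=\{H_0^+,\dots,H_d^+\}$. If $\tau$ is realizable, the construction gives the following.
\begin{itemize}
\item[(a)] The union of $\pi$, a triangle of $\Gamma(\tau)$, and one of $U_i^\pm$ for each $i$ is a face of $K$.
\item[(b)] No face containing $\pi$ contains both $U_i^+$ and $U_i^-$.
\item[(c)] If a face contains $\pi$, then its vertices from $\Delta(\tau)$ form a face of $\Gamma(\tau)$.
\end{itemize}
The reduction checks these conditions. If one fails, then $\cS$ has no solution and the reduction outputs a fixed negative instance. Otherwise it outputs $K$.

\smallskip
\noindent(4) \emph{Back to the plane.}
We have seen that $K$ is extremal if $\cS$ has a solution. Conversely, suppose that $K$ satisfies (a)--(c) and is represented by polytopes in $\RR^d$. Intersect all of them with the polytopes representing $\pi$. By (b), the sets representing $U_d^+$ and $U_d^-$ are now disjoint. Restrict all sets to a hyperplane separating these two. By convexity, (a) continues to hold without the index $d$.

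Repeat this for $i=d-1,\dots,3$. We end with convex sets in a plane, whose nerve is $\Gamma(\tau)$ by (a) and (c). By Proposition \ref{prop:recover} and Theorem \ref{thm:gap}, the system $\cS$ has a solution.
\end{proof}

\subsection{Forbidden subcomplexes}
\begin{proof}[Proof of Theorem \ref{thm:obstructions}]
We may assume $k\geq 2$. Let $\cS$ be the system
\[
x_iy_1<x_{i+1}y_1\qquad(i\in\mathbb{Z}/(k+1)).
\]
It has no solution, so the hypertree $\Delta:=\Delta(\tau_\cS^*)$ is not $2$-representable. Let $\cS_i$ arise by reversing the $i$-th inequality. It has a solution, so $\Delta_i:=\Delta(\tau_{\cS_i}^*)$ is $(2,1)$-extremal.

Use the same list of entries for $\cS$ and $\cS_i$. The two orders differ only by exchanging the two adjacent entries that belong to the $i$-th inequality, and no other gadget involves these entries. Let $B_i$ be the set of copies of the lines in their two gadgets. By the rules in Lemma \ref{lem:data}, the exchange affects neither the slope ranks of the wires outside $B_i$ nor the class numbers of their pairs. Hence $\Delta$ and $\Delta_i$ agree after deleting $B_i$. The $k+1$ sets $B_i$ are disjoint, so any $k$ vertices of $\Delta$ avoid one of them.
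\end{proof}

\section{Discussion and open problems}

In dimension $d\geq 3$ we used $d+1$ half-spaces to confine the relevant part of the family to a convex region, and each of them raises $r$ by one. The family in step (2) of the proof already has $r=1$, but we do not know how to recover a planar family from it.

\begin{question}
Is it $\ER$-complete to recognize $(d,1)$-extremal complexes for $d\geq3$?
\end{question}

A positive answer would give all $r$, by taking cones.

The planar extremal families constructed here consist of segments and trapezoids. Our results do not rule out a structure theorem in geometric terms, such as the following.

\begin{question}
Is every $(2,1)$-extremal complex on $n$ vertices the nerve of convex polygons with $O(n)$ sides in total?
\end{question}

Finally, convexity is what straightens the wires in Proposition \ref{prop:recover}. It is therefore natural to drop it, and to consider \emph{good covers}, in which all nonempty intersections are merely contractible.

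\begin{question}
Can one decide in polynomial time whether a hypertree is the nerve of a good cover in the plane?
\end{question}

\end{document}
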